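\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Matrix Manakov-Santini system and propagation of singularities
on Weyl background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdanov showed that on a Lorentzian Einstein-Weyl background the
Yang-Mills-Higgs system of Ward is locally the integrable matrix extension of
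the Manakov-Santini system. We prove that these backgrounds are characterised,
among all Lorentzian Weyl geometries, by a property of solutions that makes no
reference to a Lax pair. On an Einstein-Weyl background the singular support of
every $C^2$ solution is a union of null geodesics, exactly as for the linear
wave equation. On any other background the interaction of three waves creates
new singularities, already for small $SU(2)$ fields. The first statement also
holds, without gauge transformations, for the matrix Manakov-Santini system and
for Ward's chiral model.
\end{abstract}

\section{Introduction}
Dunajski, Ferapontov and Kruglikov \cite{DFK} proved that every
three-dimensional Lorentzian Einstein-Weyl (EW) structure has the local form
\be
\begin{split}
g&=-(dy+v_x\,dt)^2+4\bigl(dx+(u-v_y)\,dt\bigr)\,dt,\\
\omega&=v_{xx}\,dy+(-4u_x+2v_{xy}+v_xv_{xx})\,dt,
\end{split}
\label{metric}
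\ee
where $u$, $v$ solve the Manakov-Santini (MS) system \cite{MS}
\be
\begin{split}
u_{xt}&=u_{yy}+(uu_x)_x+v_xu_{xy}-u_{xx}v_y,\\
v_{xt}&=v_{yy}+uv_{xx}+v_xv_{xy}-v_{xx}v_y.
\end{split}
\label{MS}
\ee
The Yang-Mills-Higgs, or Bogomolny, system
\be
F=*\bigl(D\Phi+\tfrac12\omega\Phi\bigr),\qquad
F=dA+A\wedge A,\quad D\Phi=d\Phi+[A,\Phi],
\label{YMH}
\ee
makes sense for any Lorentzian metric $g$ and any one-form $\omega$, that is,
on any Weyl background. In Minkowski space it leads to the chiral model of Ward
\cite{Ward}. The main result of Bogdanov's paper \cite{B1} is the following (the
sign of $\Phi$ depends on the orientation, which we take to be
$dx\wedge dy\wedge dt$).

\begin{prop}[Bogdanov]
\label{Bog}
On the background (\ref{metric}), (\ref{MS}) system (\ref{YMH}) can be brought
locally to the gauge
\be
A=\tfrac12K_x(dy+v_x\,dt)+K_y\,dt,\qquad \Phi=\tfrac12K_x,
\label{gauge}
\ee
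in which it is equivalent to the matrix MS equation
\be
K_{tx}-K_{yy}-[K_x,K_y]-\p_x(uK_x)+v_yK_{xx}-v_xK_{xy}=0.
\label{mono}
\ee
\end{prop}

Similar local forms based on Toda type systems, including the Euclidean case,
were obtained in \cite{B2}, and a general theory of integrable backgrounds is
given in \cite{Cal}. These works show that EW geometry provides
(\ref{YMH}) with a Lax pair. For dispersionless equations, where the unknown is
the background itself, the EW property is tied to the existence of a Lax pair in
both directions \cite{FK,CK}. Our aim is to show what the EW condition means
for the solutions of (\ref{YMH}), and that no other background can replace it.

The answer concerns singularities. The singular support of a solution of a
linear wave equation is a union of null geodesics. For semilinear equations in
$2+1$ dimensions this is false in general. Three crossing waves can create a new
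singular light cone (Rauch and Reed \cite{RR}; see also \cite{MR,SW}), and a
singularity at one point can fill a solid cone (Beals \cite{Beals}). Such
singularities are called anomalous.

Let $G$ be a matrix Lie group with Lie algebra $\mathfrak g$. We regard all
matrices as real $n\times n$ matrices, so that
$\mathfrak g_\C\subset\mathfrak{gl}(n,\C)$. Let $(A,\Phi)$ be a $C^2$ solution of
(\ref{YMH}) on an open set $U$. A point is \emph{regular} if near it some $C^1$
gauge transformation makes $A$ and $\Phi$ smooth (that is, $C^\infty$), and
\emph{singular} otherwise. A singular point is \emph{anomalous} if every null
geodesic through it contains a regular point. Null geodesics are always taken
maximal in $U$. Thus there are no anomalous points exactly when the singular
set is a union of null geodesics.

\begin{theorem}
Consider system (\ref{YMH}) on a smooth oriented Lorentzian Weyl
three-manifold.

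(i) If the background is Einstein-Weyl, then no $C^2$ solution has an anomalous
point, for any group $G$.

(ii) Suppose that the Einstein-Weyl equations fail at a point $o$, and that
$[\xi,[\xi,\eta]]\neq0$ for some $\xi,\eta\in\mathfrak g$. Then for every finite
$k\ge2$ each neighbourhood of $o$ contains an open set on which there are
solutions, arbitrarily small in $C^k$, with an anomalous point.
\end{theorem}

The condition on $\mathfrak g$ holds for all non-abelian compact and all
semisimple algebras. Some condition is needed, since the abelian system is
linear. For such algebras we obtain a converse to Proposition \ref{Bog}:
\emph{system (\ref{YMH}) is free of anomalous singularities if and only if it is
locally the matrix MS system on an MS background}. Part (i) needs no smallness,
decay or conormality of the solution, and it allows caustics. To our knowledge
it is new even in Minkowski space.

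In Section \ref{EW} we prove part (i) by means of a gauge invariant wave front
set defined through the Lax pair. We use the complex twistor distribution as in
the work of Mason \cite{Mason} and LeBrun and Mason \cite{LM}. Transport of
holomorphic structures along timelike lines appears, for flat space, in
\cite{DTU}.

In Section \ref{Amp} we define a four-wave amplitude on any Weyl background and
show that a non-zero amplitude forces anomalous singularities. Vanishing of
resonant amplitudes as a test of integrability goes back to Zakharov and
Schulman \cite{ZS}; for the flat self-dual Yang-Mills equations see \cite{Bar}.
Multilinear expansion combined with geometric optics is borrowed from the theory
of inverse problems \cite{KLU,FO}. In Section \ref{Plane} we compute the
amplitude for plane wave backgrounds and deduce part (ii) from the Penrose limit
\cite{Pen}.

\section{Singularities of the chiral model on Einstein-Weyl background}
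\label{EW}
A Weyl structure on a three-manifold $M$ is a conformal class $[g]$ with a
torsion-free connection $\mathbb D$ such that $\mathbb Dg=\omega\otimes g$. It is
EW if the symmetrised Ricci tensor $r$ of $\mathbb D$ is proportional to $g$, or
equivalently vanishes on null vectors. We use the signature $(+,-,-)$. System
(\ref{YMH}) is invariant under $g\to fg$, $\omega\to\omega+d\ln f$,
$\Phi\to f^{-1/2}\Phi$. A gauge transformation $\kappa$ acts by
$A\to\kappa^{-1}A\kappa+\kappa^{-1}d\kappa$, $\Phi\to\kappa^{-1}\Phi\kappa$.

On a coordinate ball, the \emph{radial gauge} is obtained by parallel transport
along segments from the centre. It takes values in $G$.

\begin{lemma}
\label{radial}
Suppose that near each point of a coordinate ball the fields are made smooth by
a $C^1$ gauge transformation with values in $GL(n,\C)$. Then they are smooth in
the radial gauge.
\end{lemma}
\begin{proof}
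A $C^1$ transition function $\Gamma$ between smooth potentials $A'$, $A''$
satisfies $d\Gamma=\Gamma A''-A'\Gamma$, so it is smooth. The local gauges
therefore define a smooth bundle with a smooth connection and Higgs field, and
parallel transport in this bundle is smooth.
\end{proof}

Let us recall the Lax pair in an arbitrary gauge. Choose a local frame
$e_1,e_2,e_3$ such that, for the dual forms,
\be
g=4e^1e^3-(e^2)^2,\quad
*e^1=e^1\wedge e^2,\quad *e^2=2e^1\wedge e^3,\quad *e^3=e^2\wedge e^3.
\label{frame}
\ee
Let $\cF\to M$ be the $\C P^1$ bundle of complex null planes. The plane
$\Pi_\lambda$ is spanned by
\[
V_1=e_2-\lambda e_1,\qquad V_2=e_3-\lambda e_2,
\]
and a change of frame makes any given $\lambda$ finite. The real planes form a
circle bundle $\cF_\R$, which is also the bundle of null directions. The
connection $\mathbb D$ lifts $V_i$ to $X_i=V_i+f_i\p_\lambda$, where the $f_i$
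are polynomials in $\lambda$ with smooth real coefficients. By Cartan's theorem
(see \cite{Hit,DMT}), the structure is EW if and only if $X_1$, $X_2$ span an
integrable distribution on $\cF_\R$. Its leaves project to totally geodesic null
surfaces.

For the rest of this section the background is EW and $(A,\Phi)$ is a $C^2$
solution on $M$. The integrability condition is polynomial in $\lambda$, so the
complex distribution
\[
\cD=\langle X_1,X_2,\p_{\bar\lambda}\rangle
\]
is involutive on all of $\cF$. Define a linear form $\alpha$ on $\Pi_\lambda$ by
requiring $*\sigma=\alpha\wedge\sigma$ on $\Pi_\lambda$ for every covector
$\sigma$. By (\ref{frame}), $\alpha(V_1)=1$, $\alpha(V_2)=\lambda$ and
$\alpha\otimes\alpha=-g|_{\Pi_\lambda}$. The form $A+\alpha\Phi$ defines a
connection along $\cD$,
\be
\nabla_{X_1}=X_1+A(V_1)+\Phi,\qquad
\nabla_{X_2}=X_2+A(V_2)+\lambda\Phi,\qquad
\nabla_{\bar\lambda}=\p_{\bar\lambda}.
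\label{Lax}
\ee
This connection is flat. Indeed, on a totally geodesic null surface
$\mathbb D\alpha=\frac12\omega\otimes\alpha$, hence
$d\alpha=\frac12\omega\wedge\alpha$. The curvature of $A+\alpha\Phi$ there is
\[
F+\bigl(D\Phi+\tfrac12\omega\Phi\bigr)\wedge\alpha
=F-*\bigl(D\Phi+\tfrac12\omega\Phi\bigr)=0,
\]
and the identity extends polynomially to complex $\lambda$.

The distribution $\cD$ contains the real, nowhere vanishing field
\[
Y=X_2-\bar\lambda X_1+\overline{(f_2-\bar\lambda f_1)}\,\p_{\bar\lambda},
\]
which projects to $e_3-(\lambda+\bar\lambda)e_2+|\lambda|^2e_1$. Outside
$\cF_\R$ it spans $\cD\cap\bar\cD$, so its direction does not depend on the
frame. It is tangent to $\cF_\R$. There $\alpha(Y)=\lambda-\bar\lambda=0$, and
its orbits are the lifts of null geodesics.

A \emph{good frame} on an open subset of $\cF$ is a $C^1$ function $\Psi$ with
values in $GL(n,\C)$ such that $\Psi^{-1}\nabla_X\Psi$ is smooth for every smooth
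section $X$ of $\cD$. The \emph{wave front set} $\Lambda\subset\cF$ is the closed
set of points near which no good frame exists. Part (i) of the Theorem follows
from the next statement.

\begin{prop}
\label{WF}
The set $\Lambda$ lies in $\cF_\R$ and is a union of lifted null geodesics. Its
projection to $M$ is the set of singular points.
\end{prop}

We need two lemmas. The first is standard (compare \cite[Section 2.2]{DK}).

\begin{lemma}
\label{dbar}
Let $B$ be a $C^k$ matrix function, $1\le k\le\infty$, of $\zeta\in\C$ and of
some parameters. Locally the equation $\p_{\bar\zeta}H+BH=0$ has an invertible
$C^k$ solution, which is holomorphic in any parameter in which $B$ is.
\end{lemma}
\begin{proof}
Cut $B$ off to a small disc in $\zeta$, and let $\mathcal C$ be convolution with
$1/(\pi\zeta)$. The operator $\mathcal CB$ has small norm on bounded continuous
functions, and we take $H=(1+\mathcal CB)^{-1}1$. Since $\mathcal C$ commutes
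with translations, a shift of $\zeta$ can be treated as one more parameter of
$B$. The inverse operator has the same regularity in the parameters as $B$.
\end{proof}

\begin{lemma}
\label{hypo}
If $\Psi_1$, $\Psi_2$ are good frames on the same open set, then
$\Gamma=\Psi_1^{-1}\Psi_2$ is smooth.
\end{lemma}
\begin{proof}
The matrices $C_j(X)=\Psi_j^{-1}\nabla_X\Psi_j$ are smooth, and
$X\Gamma=\Gamma C_2(X)-C_1(X)\Gamma$. By Lemma \ref{dbar} we can multiply the
frames locally by smooth factors so that $C_j(\p_{\bar\lambda})=0$. Then $\Gamma$
is holomorphic in $\lambda$, and
\be
V_i\Gamma=\Gamma C_2(X_i)-C_1(X_i)\Gamma-f_i\p_\lambda\Gamma,\qquad i=1,2.
\label{boot}
\ee
Assume that $\Gamma(\cdot,\lambda)$ belongs to the Sobolev space
$H^m_{\rm loc}$, locally uniformly in $\lambda$. This is true for $m=0$. By
Cauchy's formula the same holds for $\p_\lambda\Gamma$, and so for the right-hand
side of (\ref{boot}).

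Fix $\lambda_0$ and a non-zero real covector $\sigma$ at a point of $M$. The
covector annihilates $\Pi_\lambda$ for at most one $\lambda$. Choose a small
circle around $\lambda_0$ that avoids this value. For $\lambda$ on the circle the
pair $V_1,V_2$ is elliptic at $\sigma$. By microlocal elliptic regularity there
is a pseudodifferential operator $Q$ of order zero on $M$, elliptic at $\sigma$,
such that $Q\Gamma(\cdot,\lambda)$ is bounded in $H^{m+1}$ for $\lambda$ on the
circle. By Cauchy's formula it is also bounded inside the circle.

Since $\sigma$ is arbitrary, the assumption holds with $m+1$ in place of $m$.
Hence it holds for all $m$, and $\Gamma$, being holomorphic in $\lambda$, is
smooth in all variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{WF}]
\emph{Invariance.} Take a flow box $\cS\times(a,b)$ in $\cF$ with $Y=\p_s$. Since
$\cD$ is involutive, it is spanned by $Y$ and two fields $Z_1,Z_2$ that are
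tangent to $\cS$ and independent of $s$. Extend an invertible $C^1$ matrix
$\Psi_0$ from one slice to the box by solving $\nabla_Y\Psi=0$. By flatness,
$\Psi^{-1}\nabla_{Z_i}\Psi$ does not depend on $s$. So $\Psi$ is a good frame as
soon as $\Psi_0^{-1}\nabla_{Z_i}\Psi_0$ is smooth on the slice. This is the case
if $\Psi_0$ is the restriction of a good frame. Thus the complement of $\Lambda$
is invariant under the flow of $Y$, and so is $\Lambda$.

\emph{Non-real points.} Outside $\cF_\R$ the fields $Z_1,Z_2$ define an
integrable complex structure on the four-manifold $\cS$. By the
Newlander-Nirenberg theorem we may take $Z_i=\p_{\bar z_i}$ in smooth complex
coordinates. Then $\nabla_{Z_i}=\p_{\bar z_i}+B_i$ with $B_i\in C^2$. Lemma
\ref{dbar} gives a $C^2$ change of frame after which $B_1=0$. The new $B_2$ is
$C^1$, and by flatness it is holomorphic in $z_1$. A second application gives a
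$C^1$ frame $\Psi_0$ with $\nabla_{Z_i}\Psi_0=0$. It extends to a good frame, so
$\Lambda\subset\cF_\R$.

\emph{Projection.} If $p$ is regular, a gauge transformation that makes the
fields smooth is a good frame near the whole fibre over $p$.

Conversely, suppose that this fibre misses $\Lambda$. Then good frames cover
$O\times\C P^1$ for a ball $O$ around $p$. By Lemma \ref{hypo} they give the
trivial bundle $\C^n$ a new smooth structure, with the same underlying $C^1$
structure, in which $\nabla$ is smooth. In particular $\nabla_{\bar\lambda}$ is a
smooth family of elliptic operators on $\C P^1$, parametrised by $O$. In the
original trivialisation it is $\p_{\bar\lambda}$, so its kernel always consists
of the constant vectors and has dimension $n$.

The kernels of a smooth family of elliptic operators on a compact manifold form
a smooth vector bundle if their dimension is constant \cite{KS}. A smooth local
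frame of this bundle is a good frame $\kappa$ that does not depend on $\lambda$.
After the gauge transformation $\kappa$ the coefficients in (\ref{Lax}) are
smooth. These coefficients are $A(e_1)$, $A(e_3)$ and $A(e_2)\pm\Phi$. By Lemma
\ref{radial}, $p$ is regular.
\end{proof}

We give two consequences. Near a spacelike surface take Gaussian coordinates,
$g=ds^2-g_s$, and the temporal gauge $A(\p_s)=0$. System (\ref{YMH}) becomes
\be
\p_sA=\star\bigl(D\Phi+\tfrac12\omega\Phi\bigr),\qquad
\p_s\Phi+\tfrac12\omega(\p_s)\Phi=\star F,
\label{temporal}
\ee
where forms on the right are restricted to the slices and $\star$ is the Hodge
operator of $g_s$. On any Weyl background this is a semilinear symmetric
hyperbolic system without constraints. Its speeds are $0,\pm1$, and its
nonlinearity is quadratic and contains no derivatives.

\begin{corollary}
Let $\Sigma$ be a smooth spacelike Cauchy surface of an EW space. Every singular
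point of a $C^2$ solution lies on a null geodesic through the singular support of
the Cauchy data $(A,\Phi)|_\Sigma$.
\end{corollary}
\begin{proof}
Near a point where the data are smooth, pass to the temporal gauge by a $C^2$
transformation equal to $1$ on $\Sigma$. By local existence and uniqueness for
(\ref{temporal}), the resulting $C^1$ solution is smooth. So such points are
regular. Every null geodesic meets $\Sigma$, and Proposition \ref{WF} applies.
\end{proof}

In the next corollary singular support has its ordinary meaning.

\begin{corollary}
(a) Let $u,v$ be a smooth solution of (\ref{MS}) and $K$ a $C^3$ solution of
(\ref{mono}). Then the singular support of $(K_x,K_y)$ is a union of null
geodesics of the metric (\ref{metric}).

(b) Let $J$ be a $G$-valued $C^3$ solution of Ward's chiral model
\[
(J^{-1}J_t)_x=(J^{-1}J_y)_y
\]
on an open subset of Minkowski space, $g=4\,dx\,dt-dy^2$. Then the singular
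support of $J$ is a union of null lines.
\end{corollary}
\begin{proof}
We first prove an auxiliary statement. Let $N$ be a smooth null vector field with
geodesic orbits, and $\psi$ a $C^1$ matrix function with $N\psi+A(N)\psi=0$. Let
$p$ be a regular point, with smoothing gauge transformation $\kappa$. Suppose that
$A,\Phi,\psi$ are smooth near some point $q$ of the orbit through $p$. We claim
that $\kappa^{-1}\psi$ is smooth near $p$.

The field $N$ defines a section $\varsigma$ of $\cF_\R$ that sends orbits of $N$
to orbits of $Y$. The unit matrix is a good frame near $\varsigma(q)$. Transport
it along $Y$ from a transversal slice to obtain a good frame $\Psi$ near
$\varsigma(p)$. Since $\alpha(Y)=0$ on $\cF_\R$, the matrix
$(\Psi\circ\varsigma)^{-1}\psi$ is constant along $N$. It is smooth near $q$,
hence near $p$. By Lemma \ref{hypo}, $\kappa^{-1}\Psi$ is smooth, and the claim
follows.

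(a) Suppose that every null geodesic through $p$ contains a point near which
$K_x,K_y$ are smooth. By Proposition \ref{WF}, $p$ is regular for the fields
(\ref{gauge}). The field $\p_x$ is null and proportional to the gradient of $t$,
so its orbits are geodesics, and $A(\p_x)=0$. The claim with $\psi=1$ shows that
$\kappa$ is smooth. Hence $K_x,K_y$ are smooth near $p$.

(b) The fields $A=\frac12J^{-1}J_y\,dy+J^{-1}J_t\,dt$,
$\Phi=\frac12J^{-1}J_y$ solve (\ref{YMH}). As in (a), if every null line through
$p$ contains a point near which $J$ is smooth, then $p$ is regular and $\kappa$
is smooth. The claim with $N=\p_t$, $\psi=J^{-1}$ shows that $J$ is smooth near
$p$.
\end{proof}

\section{Four-wave amplitude on general Weyl background}
\label{Amp}
Now let the Weyl structure be arbitrary. For $w=(A,\Phi)$ write (\ref{YMH}) as
\[
\cE(w)=\cL w+\cN(w)=0,
\]
where
\[
\cL w=dA-*\bigl(d\Phi+\tfrac12\omega\Phi\bigr),\qquad
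\cN(w)=A\wedge A-*[A,\Phi].
\]
Then $d\cL w=-\cP\Phi$. The wave operator $\cP$ and its transpose, both with
values in three-forms, are
\[
\cP\phi=d*\bigl(d\phi+\tfrac12\omega\phi\bigr),\qquad
\cP^tz=d*dz-\tfrac12\omega\wedge*dz.
\]

A \emph{formal wave} with real phase $S$, $dS\ne0$, is a series
$e^{i\tau S}\sum_{l\ge l_0}\tau^{-l}a_l$ whose coefficients are smooth on a common
open set. We use two standard facts of geometric optics.
\begin{itemize}
\item An operator whose principal symbol is scalar and non-zero on $dS$ is
invertible on formal waves, and its inverse does not enlarge supports.
\item If $dS$ is null, the equations $\cP\phi=0$ and $\cP^tz=0$ are transport
equations along the rays of $S$. The $a_l$ can be prescribed freely on a
spacelike surface.
\end{itemize}
If $T$ is a vector field with $TS\neq0$, the first fact applies to the Lie
derivative $\mathrm{Lie}_T$. Put $\cH=\mathrm{Lie}_T^{-1}\iota_T$. By Cartan's
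formula, a closed form $\sigma$ with phase $S$ satisfies $\sigma=d\cH\sigma$, and
$\iota_T\cH\sigma=0$.

Four solutions $S_1,\dots,S_4$ of the eikonal equation, vanishing at $o$, are
\emph{resonant} if the covectors $dS_j(o)$ are pairwise independent and
$S_1+\dots+S_4$ has a non-degenerate critical point at $o$. For
$I\subset\{1,2,3\}$ put $S_I=\sum_{j\in I}S_j$. The sum of two independent null
covectors is not null, so $\cP$ is invertible near $o$ on waves with phase
$S_{jk}$.

Fix $\xi_1,\xi_2,\xi_3\in\mathfrak g$. Fix also scalar formal waves
$\phi_1,\phi_2,\phi_3,z$ with phases $S_1,S_2,S_3,S_4$ such that $\cP\phi_j=0$ and
$\cP^tz=0$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be commuting variables with
$\epsilon_j^2=0$. A \emph{formal solution} is a sum
$w=\sum_{I\ne\emptyset}\epsilon^Iw_I$, where $w_I=(A_I,\Phi_I)$ is a
$\mathfrak g_\C$-valued formal wave with phase $S_I$, such that
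\[
\Phi_j=\phi_j\xi_j,\qquad \cE(w)=\epsilon_1\epsilon_2\epsilon_3R
\]
for some $R$. The \emph{amplitude} is the stationary phase expansion at $o$ of
\be
\cI=\int z\,dR .
\label{amp}
\ee
This is a formal series in $\tau^{-1/2}$. Each coefficient depends continuously
on a finite jet at $o$ of the phase and of the coefficients of the integrand
\cite[Section 7.7]{Hor}. Integration by parts is valid for such expansions.

\begin{lemma}
\label{inv}
Formal solutions exist near $o$, and $\cI$ is the same for all of them.
\end{lemma}
\begin{proof}
Choose $T$ with $TS_j\ne0$ and $TS_{jk}\neq0$. Let $\cN_I$ be the coefficient of
$\epsilon^I$ in $\cN(w)$. It involves only $w_J$ with $J\subsetneq I$, and
$\cN_j=0$. Put
\be
\Phi_{jk}=\cP^{-1}d\cN_{jk},\qquad
A_I=\cH\Bigl(*\bigl(d\Phi_I+\tfrac12\omega\Phi_I\bigr)-\cN_I\Bigr)
\quad(|I|\le2),
\label{formal}
\ee
and $w_{123}=0$. The forms to which $\cH$ is applied are closed, so this is a
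formal solution.

Let $w,w'$ be two formal solutions. The form $A_j-A_j'$ is closed, so it equals
$d\theta_j$ for a formal wave $\theta_j$. After the gauge transformation
$\exp\sum\epsilon_j\theta_j$ of $w'$ we have $w_j=w_j'$. Then
$\cL(w_{jk}-w'_{jk})=0$. Applying $d$ gives $\Phi_{jk}=\Phi'_{jk}$, so
$A_{jk}-A'_{jk}$ is closed. A second gauge transformation,
$\exp\sum\epsilon_j\epsilon_k\theta_{jk}$, gives $w_{jk}=w'_{jk}$.

Gauge transformations conjugate $\cE$, so they do not change $R$. Finally, a
change of $w_{123}$ adds to $dR$ a term $\cP\phi$, and
$\int z\,\cP\phi=\int\phi\,\cP^tz=0$.
\end{proof}

To pass from Taylor coefficients to true solutions we use the following lemma.

\begin{lemma}
\label{taylor}
Let $\Theta(\epsilon)$ be a holomorphic function on a disc $|\epsilon|<\epsilon_0$
with values in the continuous functions supported in a fixed ball of $\R^3$. If
$\Theta(\epsilon)$ is smooth for every real $\epsilon$, then all its Taylor
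coefficients at $0$ are smooth.
\end{lemma}
\begin{proof}
Let $c(\sigma,\epsilon)$ be the Fourier transform of $\Theta(\epsilon)$. After
shrinking the disc and scaling we may assume $|c|\le1$. For $|\sigma|\ge2$ the
functions
\[
\ln|c(\sigma,\epsilon)|/\ln|\sigma|
\]
are subharmonic in $\epsilon$ and non-positive. As $|\sigma|\to\infty$ they tend
to $-\infty$ at each real $\epsilon$.

Bound them by Poisson integrals in the upper half-disc. By Fatou's lemma and
Harnack's inequality they tend to $-\infty$ locally uniformly there, in
particular on an arc of the circle $|\epsilon|=\epsilon_0/2$. The Poisson integral
over this circle then shows that they tend to $-\infty$ uniformly near
$\epsilon=0$. By Cauchy's estimates, each Taylor coefficient of $c$ decreases
rapidly in $\sigma$.
\end{proof}

\begin{prop}
\label{anom}
Suppose that $\cI\ne0$ for some resonant data at $o$. Then the conclusion of part
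(ii) of the Theorem holds at $o$.
\end{prop}
\begin{proof}
\emph{Step 1: the domain.} Choose a spacelike surface through $o$ whose normal at
$o$ is annihilated by none of the $dS_{jk}$. Take Gaussian coordinates
$(s,\mathbf x)$ centred at $o$, with $g_0$ Euclidean at $o$, and put $T=\p_s$. Let
\[
U=\{|s|<2\rho,\ |\mathbf x|<10\rho\},\qquad \Sigma=\{s=-\rho\}.
\]
We take $\rho$ so small that $\bar U$ lies in a convex normal neighbourhood, the
coordinate speed of light in it is less than $2$, formulae (\ref{formal}) apply
in it, and $o$ is the only critical point of $S_1+\dots+S_4$ in it.

Let $\gamma_j$ be the ray of $S_j$ through $o$. These four geodesics meet only at
$o$. Let $q_j=\gamma_j\cap\Sigma$ for $j\le3$, and let $p$ be the point of
$\gamma_4$ with $s=\rho$. The path from $q_j$ through $o$ to $p$ is a broken null
geodesic, so the geodesic from $q_j$ to $p$ is timelike. Hence there are a small
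ball $O$ centred at $p$ and small disjoint closed discs $\Omega_j\subset\Sigma$
centred at $q_j$ such that no null geodesic joins $O$ to
$\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$. We also take $\bar O$ disjoint from
$\gamma_1,\gamma_2,\gamma_3$. Every null geodesic through a point of $O$ meets
$\Sigma\setminus\Omega$ inside $U$.

Let $\mathcal B$ be the space of $H^{k+2}$ Cauchy data supported in $\Omega$. The
space $H^{k+2}(\R^2)$ is an algebra. By the linear energy estimates and the
contraction principle, small data $f\in\mathcal B$ give a solution
$W(f)\in C^k(\bar U)$ of (\ref{temporal}). It depends holomorphically on $f$ in a
ball of the complexified space. By finite speed of propagation it vanishes near
the lateral boundary of $U$ and near $\Sigma\setminus\Omega$.

So for real $f$ any singular point in $O$ is anomalous. Suppose that for all
sufficiently small real $f$ every point of $O$ is regular. We shall show that
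$\cI=0$.

\emph{Step 2: a trilinear estimate.} Let $\Theta(f)$ be the Higgs field of $W(f)$
in the radial gauge on $O$, multiplied by a cutoff function that equals $1$ on a
smaller ball $O'$ around $p$. It is a holomorphic function of $f$ with values in
$C^0$. By Lemma \ref{radial} it is smooth for small real $f$.

Let $\Theta_3(f_1,f_2,f_3)$ be the coefficient of
$\epsilon_1\epsilon_2\epsilon_3$ in $\Theta(\sum\epsilon_jf_j)$. By Lemma
\ref{taylor} and polarisation it is smooth for all real, and hence all complex,
$f_j$. The closed graph theorem in each argument and the uniform boundedness
principle give
\be
\|\Theta_3(f_1,f_2,f_3)\|_{C^m}\le C_m\prod_{j=1}^3\|f_j\|_{H^{k+2}}
\quad\text{for every }m.
\label{tri}
\ee

\emph{Step 3: oscillating data.} Cut off the coefficients of $\phi_j$ and $z$ on
the surface $s=0$ and solve the transport equations again. The germs at $o$ do not
change, and the waves are now supported in thin tubes around the $\gamma_j$. We
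make the tubes so thin that the first three miss $\bar O$ and meet $\Sigma$ inside
the $\Omega_j$, and that intersections of tubes lie in $|s|<\rho/2$. We can also
choose a function $\chi(s)$, equal to $1$ for $s\le\rho/2$ and to $0$ for
$s\ge3\rho/2$, such that the part of the fourth tube where $\chi'\neq0$ lies in
$O'$.

Define $w$ by (\ref{formal}). It is in the temporal gauge, and $w_I$ is supported
in the intersection of the tubes with $j\in I$. Replace all formal series by
asymptotic sums with the same supports, and let $\tau\to\infty$. Put
$f_j=w_j|_\Sigma$, and let $W_I$ be the coefficient of $\epsilon^I$ in
$W(\sum\epsilon_jf_j)$. The linear energy estimates give successively
\[
W_j=w_j+O(\tau^{-\infty}),\qquad W_{jk}=w_{jk}+O(\tau^{-\infty})
\]
with all derivatives. The term $W_{123}$ is polynomially bounded in $\tau$, and
its Higgs component $\varphi$ satisfies
\[
\cP\varphi=dR+O(\tau^{-\infty}).
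\]
Since the $\Omega_j$ are disjoint, $\varphi$ vanishes near $\Sigma$. Multiply by
$\chi z$ and integrate over $s\ge-\rho$. As $\chi=1$ on the support of $R$, we get
\be
\int z\,dR=\int\varphi\,[\cP^t,\chi]z+O(\tau^{-\infty}).
\label{pair}
\ee

The form $[\cP^t,\chi]z$ is supported in $O'$. On $O$ all $W_I$ with $|I|\le2$ are
$O(\tau^{-\infty})$. In $O'$ the difference $\Theta_3(f_1,f_2,f_3)-\varphi$ is a
finite sum of products and iterated integrals of these terms, so it is
$O(\tau^{-\infty})$ too. We may therefore replace $\varphi$ by $\Theta_3$ in
(\ref{pair}).

By (\ref{tri}), every derivative of $\Theta_3$ is $O(\tau^d)$, with $d$
independent of the order of the derivative. The other factor in (\ref{pair})
oscillates as $e^{i\tau S_4}$, and $dS_4\ne0$. Repeated integration by parts shows
that the right-hand side is $O(\tau^{-\infty})$. The left-hand side has the
asymptotic expansion $\cI$. Hence $\cI=0$, a contradiction.
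\end{proof}

\section{Plane wave background and the Penrose limit}
\label{Plane}
Consider the background
\be
g=4\,dx\,dt-dy^2,\qquad \omega=2\,\frac{h'(t)}{h(t)}\,dt,\qquad h>0,\quad h(0)=1.
\label{pw}
\ee
Here $\mathbb D$ is the Levi-Civita connection of the plane wave metric $h^{-2}g$,
and $r(\p_t,\p_t)=h''/h$.

\begin{prop}
\label{model}
For the background (\ref{pw}) and any $\xi,\eta\in\mathfrak g$ there are resonant
data at the origin with
\[
\cI=c\,h''(0)\,[\xi,[\xi,\eta]]\,\tau^{-1/2}+O(\tau^{-3/2}),\qquad c\ne0.
\]
\end{prop}
\begin{proof}
Put $\beta=h^{-1/2}$ and $\Box=\p_x\p_t-\p_y^2$. By Lemma \ref{inv} we may use any
gauge, and we take the analogue of (\ref{gauge}),
\[
A=\beta\bigl(\tfrac12K_x\,dy+K_y\,dt\bigr),\qquad \Phi=\tfrac12\beta K_x.
\]
Formulae (\ref{frame}) with $(e^1,e^2,e^3)=(dx,dy,dt)$ give
\be
\begin{split}
\cE(w)&=\beta\bigl(\beta[K_x,K_y]-\Box K\bigr)\,dy\wedge dt,\\
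\cP^t(\beta^{-1}\tilde z)&=2\beta^{-1}\,\Box\tilde z\;dx\wedge dy\wedge dt.
\end{split}
\label{beta}
\ee
So we have the flat equation (\ref{mono}) with a variable coupling $\beta(t)$.

Introduce the null coordinates
\[
\ell_1=x+y+t,\qquad \ell_2=x,\qquad \ell_3=x-y+t
\]
and the numbers $(k_1,k_2,k_3)=(1,-3,3)$. The phases
\[
S_j=k_j\ell_j+\tfrac12\ell_j^2\quad(j\le3),\qquad S_4=-(x-2y+4t)
\]
solve the eikonal equation, and their sum is
$\frac12(\ell_1^2+\ell_2^2+\ell_3^2)$. They are resonant. Put
$E_j=e^{i\tau S_j}$ and $E=E_1E_2E_3$. We look for $K=\sum\epsilon^IK_I$ with
\[
K_1=E_1\xi,\qquad K_2=E_2\eta,\qquad K_3=E_3\xi,
\]
and we take $z=\beta^{-1}E_4$. By (\ref{beta}), the waves
$\phi_j=\frac12\beta\,\p_xE_j$ and $z$ satisfy the required linear equations.

We write all terms as functions of $\ell_1,\ell_2,\ell_3,t$, treated as four
independent variables. Let $\mu_j=\p/\p\ell_j$ and $\mu=\mu_1+\mu_2+\mu_3$, and let
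$\p$ differentiate with respect to the explicit $t$. By the chain rule,
\[
\p_x=\mu,\qquad \p_y=\mu_1-\mu_3,\qquad \Box=\Delta+\mu\p,\qquad
\Delta=\mu_2(\mu_1+\mu_3)+4\mu_1\mu_3.
\]
Since $k_j\neq0$, the commuting operators $\mu_j$ are invertible on formal waves
near the origin. A homogeneous Laurent polynomial $q(\mu_1,\mu_2,\mu_3)$ of degree
$d$ sends $E$ to a formal wave with leading coefficient
$(i\tau)^dq(k_1+\ell_1,k_2+\ell_2,k_3+\ell_3)$. Put
\[
\nu_j=\mu_j^{-1}+\mu_2^{-1}\quad(j=1,3),\qquad
\nu=\mu_1^{-1}+\mu_2^{-1}+\mu_3^{-1}.
\]

At second order we take $K_{13}=0$, since $[\xi,\xi]=0$. On functions of
$\ell_j,\ell_2,t$ we have $\Box=\mu_j\mu_2(1+\nu_j\p)$. The sources for $K_{12}$ and
$K_{23}$ are $-\beta\mu_1\mu_2E_1E_2[\xi,\eta]$ and
$\beta\mu_3\mu_2E_3E_2[\xi,\eta]$. Therefore
\[
K_{12}=-b_1E_1E_2\,[\xi,\eta],\qquad K_{23}=b_3E_3E_2\,[\xi,\eta],
\]
where
\[
b_j=(1+\nu_j\p)^{-1}\beta=\beta-\nu_j\beta'+\nu_j^2\beta''-\cdots.
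\]

At third order, with $\zeta=[\xi,[\xi,\eta]]$,
\[
[K_x,K_y]_{123}=-(c_1b_1+c_3b_3)E\,\zeta,\qquad
c_1=\mu_3(2\mu_1+\mu_2),\quad c_3=\mu_1(2\mu_3+\mu_2).
\]
Multiplying out gives the identities
\be
c_1+c_3=\Delta,\qquad c_1\nu_1+c_3\nu_3+2\mu=\Delta\nu.
\label{ids}
\ee
We choose $K_{123}=-(\beta^2-\nu\beta\beta')E\,\zeta$. Then
$R=\beta\varrho\,dy\wedge dt$, where
\[
\varrho=\Bigl((\Delta+\mu\p)(\beta^2-\nu\beta\beta')
-\beta(c_1b_1+c_3b_3)\Bigr)E\,\zeta .
\]
The terms of degree $2$ and $1$ in the $\mu_j$ cancel identically by (\ref{ids}).
The term of degree $0$ is
\[
-\mu\nu\,(\beta\beta''+\beta'^2)-(c_1\nu_1^2+c_3\nu_3^2)\,\beta\beta''.
\]
At $(\mu_1,\mu_2,\mu_3)=(1,-3,3)$ we have $\mu=\nu=1$, $c_1=-3$, $\nu_1=2/3$ and
$\nu_3=0$. So its value at the origin is
\[
\tfrac13\bigl(\beta\beta''-3\beta'^2\bigr)\big|_{t=0}=-\tfrac16h''(0).
\]
Finally,
\[
\cI=\int E_4\,\p_x\varrho\;dx\,dy\,dt=i\tau\int E_4\,\varrho\;dx\,dy\,dt,
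\]
and the leading term of the stationary phase formula gives the result.
\end{proof}

\begin{proof}[Proof of part (ii) of the Theorem]
Choose a null vector $N$ at $o$ with $r(N,N)\ne0$, and a solution $x$ of the
eikonal equation whose gradient at $o$ is $N$. Complete it to positively oriented
coordinates $(x,y,t)$ centred at $o$, with $x$ and $y$ constant along the rays of
$x$. Then $\p_t$ is proportional to the gradient of $x$, so $g_{tt}=g_{ty}=0$ and
$g_{yy}<0$.

Rescale $g$ so that $g_{yy}=-1$. Reparametrise the rays so that $g_{xt}=2$,
changing the sign of $y$ if the orientation requires it. Now
\[
g=4\,dx\,dt-dy^2+a\,dx^2+b\,dx\,dy .
\]
By adding a linear function of $x,y$ to $t$ we arrange that $a(o)=b(o)=0$.

Following Penrose \cite{Pen}, put
\[
\sigma_\delta(x,y,t)=(\delta^2x,\delta y,t),\qquad
g_\delta=\delta^{-2}\sigma_\delta^*g,\qquad
\omega_\delta=\sigma_\delta^*\omega.
\]
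This family extends smoothly to $\delta=0$. The limit has the form (\ref{pw}), with
$2h'/h=\omega(\p_t)|_{x=y=0}$. The number $r(\p_t,\p_t)$ at the origin is the same
for all $\delta>0$, and so by continuity $h''(0)\ne0$. By Proposition \ref{model}
there are resonant data for $\delta=0$ such that the coefficient of $\tau^{-1/2}$
in $\cI$ is non-zero.

Fix a surface through the origin that is spacelike for $\delta=0$. For small
$\delta$ solve the eikonal equations of $g_\delta$, keeping the values of the $S_j$
on this surface and their differentials at the origin. This is possible because
$g_\delta$ at the origin does not depend on $\delta$. The new phases depend smoothly
on $\delta$ and remain resonant.

Solve the transport equations for $\phi_j$ and $z$ with the same values on the
surface, and define $w$ by (\ref{formal}) with a fixed field $T$. Every coefficient
of $\cI$ then depends continuously on $\delta$, and by Lemma \ref{inv} its value at
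$\delta=0$ is the one found in Proposition \ref{model}. Hence $\cI\ne0$ for some
$\delta>0$, and Proposition \ref{anom} applies to $(g_\delta,\omega_\delta)$.

This background differs from the original one by a diffeomorphism fixing $o$ and a
constant rescaling of the metric. Both preserve system (\ref{YMH}), null geodesics
and regular points, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DFK} M.~Dunajski, E.V.~Ferapontov and B.~Kruglikov, On the Einstein-Weyl
and conformal self-duality equations, J. Math. Phys. 56 (2015) 083501.
\bibitem{MS} S.V.~Manakov and P.M.~Santini, The Cauchy problem on the plane for the
dispersionless Kadomtsev-Petviashvili equation, JETP Lett. 83 (2006) 462--466.
\bibitem{Ward} R.S.~Ward, Soliton solutions in an integrable chiral model in $2+1$
dimensions, J. Math. Phys. 29 (1988) 386--389.
\bibitem{B1} L.V.~Bogdanov, Matrix extension of the Manakov-Santini system and
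integrable chiral model on Einstein-Weyl background, arXiv:1907.01964.
\bibitem{B2} L.V.~Bogdanov, Dispersionless integrable systems and the Bogomolny
equations on an Einstein-Weyl geometry background, arXiv:2005.09906.
\bibitem{Cal} D.M.J.~Calderbank, Integrable background geometries, SIGMA 10 (2014)
034.
\bibitem{FK} E.V.~Ferapontov and B.~Kruglikov, Dispersionless integrable systems in
3D and Einstein-Weyl geometry, arXiv:1208.2728.
\bibitem{CK} D.M.J.~Calderbank and B.~Kruglikov, Integrability via geometry:
dispersionless differential equations in three and four dimensions,
arXiv:1612.02753.
\bibitem{RR} J.~Rauch and M.~Reed, Singularities produced by the nonlinear
interaction of three progressing waves; examples, Comm. Partial Differential
Equations 7 (1982) 1117--1133.
\bibitem{MR} R.~Melrose and N.~Ritter, Interaction of nonlinear progressing waves
for semilinear wave equations, Ann. of Math. 121 (1985) 187--213.
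\bibitem{SW} A.~S\'a Barreto and Y.~Wang, Singularities generated by the triple
interaction of semilinear conormal waves, arXiv:1809.09253.
\bibitem{Beals} M.~Beals, Self-spreading and strength of singularities for solutions
to semilinear wave equations, Ann. of Math. 118 (1983) 187--214.
\bibitem{Mason} L.J.~Mason, Global anti-self-dual Yang-Mills fields in split
signature and their scattering, arXiv:math-ph/0505039.
\bibitem{LM} C.~LeBrun and L.J.~Mason, The Einstein-Weyl equations, scattering maps,
and holomorphic disks, arXiv:0806.3761.
\bibitem{DTU} B.~Dai, C.-L.~Terng and K.~Uhlenbeck, On the space-time monopole
equation, arXiv:math/0602607.
\bibitem{ZS} V.E.~Zakharov and E.I.~Schulman, Degenerative dispersion laws, motion
invariants and kinetic equations, Physica D 1 (1980) 192--202.
\bibitem{Bar} W.A.~Bardeen, Self-dual Yang-Mills theory, integrability and
multiparton amplitudes, Prog. Theor. Phys. Suppl. 123 (1996) 1--8.
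\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian
manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018) 781--857.
\bibitem{FO} A.~Feizmohammadi and L.~Oksanen, Recovery of zeroth order coefficients
in non-linear wave equations, J. Inst. Math. Jussieu 21 (2022) 367--393.
\bibitem{Pen} R.~Penrose, Any space-time has a plane wave as a limit, in
\emph{Differential Geometry and Relativity}, Reidel, 1976, 271--275.
\bibitem{Hit} N.J.~Hitchin, Complex manifolds and Einstein's equations, in
\emph{Twistor Geometry and Non-Linear Systems}, Lecture Notes in Math. 970,
Springer, 1982, 73--99.
\bibitem{DMT} M.~Dunajski, L.J.~Mason and P.~Tod, Einstein-Weyl geometry, the dKP
equation and twistor theory, arXiv:math/0004031.
\bibitem{DK} S.K.~Donaldson and P.B.~Kronheimer, \emph{The Geometry of
Four-Manifolds}, Oxford University Press, 1990.
\bibitem{KS} K.~Kodaira and D.C.~Spencer, On deformations of complex analytic
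structures III, Ann. of Math. 71 (1960) 43--76.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.
\end{thebibliography}
\end{document}
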